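\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\def\D{{\mathbb D}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\J{{\mathcal J}}
\def\U{{\mathcal U}}
\def\E{{\mathcal E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[The closure of the Jenkins-Strebel differentials]{The closure of the Jenkins-Strebel differentials and Kerckhoff's formula on infinite Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
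We determine the $L^1$-closure of the Jenkins-Strebel differentials on every Riemann surface with non-abelian fundamental group. It is a convex cone, described by the behavior of the horizontal rays at infinity. We deduce that the Jenkins-Strebel differentials are dense if and only if Kerckhoff's formula for the Teichm\"uller distance holds, and if and only if the surface has no proper conformal extension with the same fundamental group. Otherwise they are nowhere dense. The density and the formula were known for parabolic surfaces. We show that they hold whenever the covering group is conservative or the injectivity radius is bounded above, and that they fail for some groups of the first kind.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\D/\Gamma$ be a Riemann surface of finite or infinite type, and let $A(X)$ be the Banach space of holomorphic quadratic differentials $\varphi$ on $X$ with finite area
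$$
\|\varphi\|=\int_X|\varphi|.
$$
Throughout the paper $\Gamma$ is non-abelian and $X$ is not the thrice-punctured sphere, so that $A(X)\neq\{0\}$. A {\it multi-curve} $c=\sum_j b_jC_j$ is a finite collection of disjoint, pairwise non-homotopic simple closed curves $C_j$ with weights $b_j>0$, none of which is homotopic to a point or a puncture. It determines a unique {\it Jenkins-Strebel differential} $\varphi_c\in A(X)$. The closed horizontal trajectories of $\varphi_c$ cover $X$ up to a null set and form cylinders of heights $b_j$ homotopic to $C_j$ (see \cite[Theorem 21.1]{Strebel}). The extremal length of $c$ is $EL_X(c)=\|\varphi_c\|$. We denote by $\J(X)$ the closure of the set of all $\varphi_c$ in $A(X)$.

For a compact surface, Douady and Hubbard \cite{DH} proved that $\J(X)=A(X)$, and Masur \cite{Masur} proved that one cylinder suffices. Kerckhoff \cite{Ker} expressed the Teichm\"uller distance as
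\begin{equation}
\label{eq:kerckhoff}
d_T([id],[f])=\frac12\log\sup_C\frac{EL_Y(f(C))}{EL_X(C)},
\end{equation}
where $f:X\to Y$ is quasiconformal and $C$ runs over the simple closed curves that are not homotopic to a point or a puncture. These results reduce questions about the Teichm\"uller metric to questions about simple closed curves. \v Sari\'c \cite{Saric24} extended both the density and (\ref{eq:kerckhoff}) to parabolic surfaces. In the other direction, \v Sari\'c and Shima \cite{SS} proved that the density fails when $\Gamma$ is of the second kind. This leaves the non-parabolic surfaces with $\Gamma$ of the first kind. The density was not expected for them (see \cite[\S 3.1]{SS}), and differentials on the doubles of subsurfaces have served as a substitute (see \cite{SaricExt}).

In this paper, we find $\J(X)$ for every $X$, and we find all the surfaces on which (\ref{eq:kerckhoff}) holds. What matters is not whether trajectories go to infinity, but whether they do so while staying away from the topology of $X$. A {\it Dirichlet function} is a continuous function $u\in W^{1,2}_{loc}(X)$ with $D(u)=\int_X|\nabla u|^2<\infty$. A locally rectifiable curve $[0,1)\to X$ is {\it escaping} if it eventually leaves every compact set.

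\begin{definition}
Let $\U(X)$ be the set of bounded Dirichlet functions $u\geq 0$ such that every closed curve in $\{u>0\}$ is null-homotopic in $X$. A {\it pocket} is a set $\{u\geq 1\}$ with $u\in\U(X)$. A pocket is {\it transient} if the family of escaping curves contained in it has positive modulus. A non-zero $\varphi\in A(X)$ is {\it trapped} if some pocket contains a set of horizontal rays of $\varphi$ of positive measure, and {\it untrapped} otherwise.
\end{definition}

A small half-disk at a border of $X$ is a transient pocket. A transient pocket can also reach infinity between punctures when there is no border (Example \ref{ex:first-kind}). Quasiconformal maps preserve pockets and their transience. Our main result is the following theorem (see \S\ref{sec:closure}). A {\it funnel} is an annulus of finite modulus cut off from $X$ by a simple closed curve.

\begin{theorem}
\label{thm:closure}
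A non-zero $\varphi\in A(X)$ is an $L^1$-limit of Jenkins-Strebel differentials if and only if it is untrapped. The set $\J(X)$ is a convex cone. If $X$ has no funnel, then the differentials with one cylinder are dense in $\J(X)$.
\end{theorem}

This leads to a dichotomy among Riemann surfaces (see \S\ref{sec:density}).

\begin{theorem}
\label{thm:density}
The following are equivalent.
\begin{enumerate}
\item The Jenkins-Strebel differentials with one cylinder are dense in $A(X)$.
\item Kerckhoff's formula holds for every quasiconformal map $f:X\to Y$.
\item $X$ has no transient pocket.
\item Every conformal embedding of $X$ into a Riemann surface that induces an isomorphism of the fundamental groups is onto.
\item There are $\varphi\neq 0$ and $e^{i\theta}\neq 1$ such that $\varphi$ and $e^{i\theta}\varphi$ both lie in $\J(X)$.
\end{enumerate}
These conditions are quasiconformally invariant. When they fail, $\J(X)$ is nowhere dense in $A(X)$.
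\end{theorem}

The class of surfaces in Theorem \ref{thm:density} lies strictly between the parabolic surfaces and the surfaces of the first kind. Recall that $X\in O_{HD}$ if all harmonic Dirichlet functions on $X$ are constant, as they are when $X$ is parabolic. The group $\Gamma$ is {\it conservative} if no subset of $S^1$ of positive length has pairwise disjoint $\Gamma$-translates.

\begin{corollary}
\label{cor:examples}
The conditions of Theorem \ref{thm:density} hold if $X\in O_{HD}$, if $\Gamma$ is conservative, or if the hyperbolic injectivity radius of $X$ is bounded above. They fail for some planar surfaces with $\Gamma$ of the first kind.
\end{corollary}

The injectivity radius is bounded on every surface glued from pairs of pants with cuff lengths between two positive constants. It is also bounded on every regular cover of a compact surface other than the universal cover. This includes the $\Z^3$-covers, which are not parabolic \cite{Mori}. Hence the non-density stated in the abstract of \cite{SS} does not hold for all non-parabolic surfaces. The non-density theorems proved there concern groups of the second kind, and they agree with ours.

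The approximating curves are not constructed directly. Ioffe \cite{Ioffe} and Kahn, Pilgrim and Thurston \cite{KPT} showed, for finite topological type, that the ratios of extremal lengths compute the least dilatation of an {\it embedding} in a homotopy class. We extend this to all surfaces in \S\ref{sec:embeddings}. The central step, in \S\ref{sec:main-ineq}, is that the inequality of Reich and Strebel \cite{RS} remains valid for embeddings when the differential is untrapped. The reason is that the set where an embedding displaces the vertical trajectories is covered by pockets. A convexity argument then produces the approximation.

Sakai \cite{Sakai} characterized the surfaces with no proper conformal extension of any kind, using simply connected subregions that he called discs with crowded ideal boundary. Transient pockets are close relatives of these, and the equivalence of conditions (3) and (4) can be seen as a version of his theorem with fixed fundamental group. We do not use his result.

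\section{The horizontal rays and the vertical walls}

Fix a non-zero $\varphi\in A(X)$, and use the same letter for its lift to $\D$. We write $x+iy$ for a natural parameter. Lengths and areas are taken in the flat metric $|\varphi|^{1/2}$ unless stated otherwise. We refer to Strebel \cite{Strebel} for the trajectory structure.

\subsection{The horizontal rays}
A {\it horizontal ray} is a maximal unit speed horizontal path $[0,T)\to X$ that avoids the zeros. A closed trajectory is traversed infinitely often, so its rays have infinite length. The rays are parametrized by the unit horizontal vectors $\xi$, which form a double cover of the complement of the zeros. We measure sets of rays by the area on this cover. The horizontal flow $\xi\mapsto\xi_t$ preserves the area where it is defined.

Only countably many trajectories tend to a zero, and the others are called {\it regular}. A regular ray of finite length is escaping, since otherwise it would converge in $X$ and could be continued. The vectors with an infinite forward ray and a backward ray of length in $(k,k+1]$, $k=0,1,\ldots$, form disjoint sets of equal area, so these sets are null. Up to a null set we therefore have
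$$
X=X_{\infty}\cup X_{fin},
$$
where $X_\infty$ is the union of the trajectories that are infinite in both directions and $X_{fin}$ is the union of the regular trajectories of finite length. An integral over $X_{fin}$ is computed by integrating first along the trajectories and then against the transverse measure.

\subsection{The walls}
In a simply connected domain, the geodesics of a holomorphic quadratic differential are unique \cite[Theorem 14.2.1]{Strebel}. Thus there are no closed trajectories, and a horizontal and a vertical trajectory meet at most once. It follows that a regular trajectory is a properly embedded line, because otherwise it would cross some short transversal twice.

A {\it wall} is a regular vertical trajectory of $\varphi$ in $\D$. Each wall divides $\D$ into two sides. The transverse measure $|dx|$ defines a $\Gamma$-invariant measure $m$ on the set of walls: the walls through a Borel subset $E$ of a horizontal arc have measure equal to the length of $E$. Let $W(p,q)$ be the set of walls that separate $p$ from $q$, and define
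$$
d(p,q)=m(W(p,q)).
$$
This is the distance in the tree dual to the vertical foliation. We need only the following properties.

\begin{lemma}
\label{lem:walls}
The function $d$ is a $\Gamma$-invariant pseudo-metric on $\D$.
\begin{enumerate}
\item[(a)] It vanishes along vertical arcs, equals the length along horizontal arcs, and is at most the flat distance. The walls that meet an absolutely continuous path $\sigma$ avoiding the zeros have measure at most $\int_\sigma|dx|$.
\item[(b)] If a wall $v$ separates $p$ from $q$, then $d(p,q)=d(p,v)+d(v,q)$.
\item[(c)] If $I$ is a compact horizontal arc, then only countably many walls $v$ disjoint from $I$ have $d(v,I)=0$.
\item[(d)] All but countably many walls have positive distance from each other wall.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to finitely many walls, $W(p,r)$ is the symmetric difference of $W(p,q)$ and $W(q,r)$. The set $W(p,q)$ is empty if $p,q$ bound a vertical arc, and it consists of the walls crossing the arc if they bound a horizontal arc. Any two points are joined by a finite chain of such arcs. So $W(p,q)$ is measurable and $d$ is a finite pseudo-metric. In a rectangle of the natural parameter $d(p,q)=|x(p)-x(q)|$, and a zero is joined to nearby points by short chains. We obtain (a) by subdividing paths.

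For (b), take $r\in v$. The walls in $W(p,r)$ and in $W(r,q)$ lie on opposite sides of $v$, so these two sets are disjoint.

For (c), suppose that three such walls $v_1,v_2,v_3$ cross a horizontal arc in this order. Then $v_2$ separates $I$ from one of the other two, say $v_1$, and (b) gives $d(v_1,I)\geq d(v_1,v_2)>0$. This is a contradiction, and countably many horizontal arcs meet all the walls. Finally, there is a countable family of compact horizontal arcs such that, for any walls $v\neq v'$, some arc meets $v'$ and misses $v$. Hence (c) implies (d).
\end{proof}

The proof of the next lemma is the commutator argument familiar from group actions on $\mathbb R$-trees with small arc stabilizers (compare \cite{CM,Paulin}).

\begin{lemma}
\label{lem:cyclic}
Let $a,b\in\D$ with $L=d(a,b)>0$. The set
$$
\Sigma=\{\gamma\in\Gamma:\ d(a,\gamma a)\leq L/20,\ d(b,\gamma b)\leq L/20\}
$$
generates a cyclic, possibly trivial, group.
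\end{lemma}

\begin{proof}
For $w\in W=W(a,b)$, let $H_w$ be the side of $w$ that contains $a$. These sides are nested. Let $W_a$ be the set of $w\in W$ with $d(a,w)\leq L/3$. If it is non-empty, choose $w_k\in W_a$ such that $H_{w_k}$ increases to $\bigcup_{w\in W_a}H_w$. With at most one exception, each wall of $W_a$ lies in some $H_{w_k}$, and so in $W(a,w_k)$. Hence $m(W_a)\leq L/3$. The same holds at $b$. By Lemma \ref{lem:walls}(d), there is a wall $v\in W$ with $d(a,v)>L/3$ and $d(b,v)>L/3$ that has positive distance from each other wall.

Let $\gamma\in\Sigma$, and let $w\in W$ have distance greater than $L/20$ from $a$ and $b$. By Lemma \ref{lem:walls}(b), the points $a$ and $\gamma^{-1}a$ are on one side of $w$, and $b$ and $\gamma^{-1}b$ are on the other. Therefore $\gamma w\in W$ and
$$
d(a,\gamma w)=d(\gamma^{-1}a,b)-d(w,b)=d(a,w)+\tau(\gamma),
$$
where $\tau(\gamma)=d(\gamma^{-1}a,b)-L$ is independent of $w$ and $|\tau(\gamma)|\leq L/20$. Starting from $v$, this rule can be applied six times in a row. In particular, $\tau(\gamma^{-1})=-\tau(\gamma)$.

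Let $\gamma_1,\gamma_2\in\Sigma$ and $\kappa=[\gamma_1,\gamma_2]$. Each of $\kappa$ and $\gamma_1\kappa\gamma_1^{-1}$ takes $v$ to a wall of $W$ at the same distance from $a$. By Lemma \ref{lem:walls}(b) this wall has distance zero from $v$, so it is $v$. The stabilizer of $v$ acts freely and properly discontinuously on a line, so it is cyclic. Thus $\kappa$ commutes with $\gamma_1\kappa\gamma_1^{-1}$. Two non-commuting elements of a torsion-free Fuchsian group freely generate a free group, in which this relation is false. So the elements of $\Sigma$ commute, and they generate a cyclic group.
\end{proof}

\section{The pockets}

Let $u\in\U(X)$ and let $\Omega$ be a component of $\{u>0\}$. Then $\Omega$ lifts homeomorphically to $\D$, and we identify it with one of its lifts. If $g\geq 0$ is a bounded Dirichlet function on $\Omega$ or on $\{u>0\}$, then $ug$, extended by zero, is again in $\U(X)$. This is seen by approximating $u$ by $(u-\epsilon)_+$.

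Since $\varphi$ has finite area, the gradient of a Dirichlet function is integrable in the flat metric. Hence a Dirichlet function has a limit along almost every horizontal ray of finite length.

\begin{lemma}
\label{lem:trapped}
Let $\varphi\in A(X)$ be non-zero.
\begin{enumerate}
\item[(a)] If $\varphi$ is untrapped, then each $u\in\U(X)$ tends to $0$ along almost every horizontal ray of finite length.
\item[(b)] If $\varphi$ is trapped, then there are $u\in\U(X)$, a component $\Omega$ of $\{u>0\}$ and a compact vertical arc $\beta\subset\Omega$ without zeros with the following property. The rays that start on a subset of $\beta$ of positive length, towards one fixed side of $\beta$, stay in $\Omega\cap\{u\geq 1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the limit exceeds $1/k$ for a set of vectors $\xi$ of positive measure. Then, for some rational $t$ and a subset of positive measure, the rays of $\xi_t$ lie in the pocket $\{ku\geq 1\}$. This proves (a). Part (b) is Fubini's theorem in a small rectangle.
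\end{proof}

Let $\E_0$ be the $L^2$-closure of the differentials of the smooth functions with compact support in $X$.

\begin{proposition}
\label{prop:pockets}
The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has no transient pocket.
\item[(ii)] Every non-zero $\varphi\in A(X)$ is untrapped.
\item[(iii)] $du\in\E_0$ for every $u\in\U(X)$.
\end{enumerate}
They hold if $X\in O_{HD}$.
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii). Suppose that $\varphi$ is trapped. The rays in Lemma \ref{lem:trapped}(b) are disjoint simple arcs in $\Omega$, which has finite area. So the regular ones of length at most $N$ start on a set of length $s>0$, for some $N$. They are escaping, and their modulus is at least $s/N$ by the length-area inequality.

(ii) $\Rightarrow$ (iii). Let $\alpha$ be the projection of $du$ to the orthogonal complement of $\E_0$. It is an exact harmonic form, so it vanishes if $X\in O_{HD}$. Suppose that $\alpha\neq0$ and let $\varphi=(\alpha+i*\alpha)^2\in A(X)$. The horizontal trajectories are oriented by $dx=\alpha$, and
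$$
\int_X\partial_xu\,dxdy=\int_Xdu\wedge *\alpha=\int_X\alpha\wedge*\alpha>0.
$$
The part over $X_{fin}$ is zero by Lemma \ref{lem:trapped}(a). The flow preserves the area of $X_\infty$, so the part over $X_\infty$ equals $\int_{X_\infty}(u(\xi_1)-u(\xi))=0$. This is a contradiction.

(iii) $\Rightarrow$ (i). We first recall why a Dirichlet function $v$ with $dv\in\E_0$ has the same limit along all escaping curves outside a family of modulus zero. Choose smooth $f_k$ with compact support and $D(v-f_k)\leq 4^{-k}$. By the Poincar\'e inequality, there are constants $a_k$ such that $v-f_k-a_k\to0$ almost everywhere. Outside a family of modulus zero, an escaping curve contains a point of this convergence, and the variations of $v-f_k$ along it have a finite sum \cite{Fuglede}. Each $f_k$ vanishes on a tail of the curve. So $v$ has a limit along the curve, and the limit is $\lim a_k$.

Now let $\{u\geq1\}$ be transient. We may assume that $u\leq1$ and, by the countable subadditivity of the modulus, that $\Omega=\{u>0\}$ is connected. Let $z$ be the coordinate of $\Omega\subset\D$. Apply the previous paragraph to the functions $u(1+\re z)$ and $u(1+\im z)$ of $\U(X)$. We obtain a family of curves in $\D$ of positive modulus that all converge to one point, which is impossible.
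\end{proof}

\section{The limits of Jenkins-Strebel differentials}

In this section we prove that limits of Jenkins-Strebel differentials are untrapped. We allow differentials on subsurfaces, since this will give the convexity of $\J(X)$.

\begin{proposition}
\label{prop:limits}
Let $X_1\subset X_2\subset\cdots$ be domains with union $X$, possibly all equal to $X$, whose fundamental groups inject into $\Gamma$. Let $\varphi_n\in A(X_n)$ be non-zero with bounded norms, and assume that almost every horizontal ray of $\varphi_n$ has infinite length. If $\varphi_n\to\varphi\neq0$ locally uniformly, then $\varphi$ is untrapped.
\end{proposition}

\begin{proof}
Suppose not, and take $u$ and $\beta\subset\Omega\subset\D$ from Lemma \ref{lem:trapped}(b). Call the chosen side of $\beta$ forward. Multiply $u|_\Omega$ by a smooth cut-off that vanishes near $\beta$ and equals $1$ outside a compact subset of $\Omega$, and extend by zero. This gives a bounded Dirichlet function $v\geq0$ on $\D$.

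Let $S^+$ and $S^-$ be the unions of the forward and backward rays of $\varphi$ in $\D$ from the interior of $\beta$. We orient the trajectories in the forward direction. As $\Omega$ has finite area, $\partial_xv$ is integrable. The limit of $v$ along a forward ray is non-negative, and it is at least $1$ for a set of rays of positive measure. Therefore
\begin{equation}
\label{eq:flux}
\int_{S^+}\partial_xv\,dxdy>0.
\end{equation}

For large $n$, lift $\varphi_n$ to the component of the preimage of $X_n$ that contains $\beta$. These components are simply connected and exhaust $\D$. Choose vertical arcs $\beta_n$ of $\varphi_n$ converging to $\beta$. The forward rays of $\varphi_n$ from $\beta_n$ are disjoint. Let $\omega_n$ be the form equal to $dy_n$ on their union and zero elsewhere, where $x_n+iy_n$ is the natural parameter with $x_n$ increasing along the rays. Since $\Omega$ embeds in $X$, we have $\|\omega_n\|^2_{L^2(\Omega)}\leq\|\varphi_n\|$. In particular, almost every one of these rays spends only a finite part of its infinite length in $\Omega$.

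Let $g$ be a Dirichlet function on $\D$ that vanishes near $\beta$ and outside $\Omega$. For large $n$, along almost every forward ray from $\beta_n$ the function $g$ has finite variation, starts at $0$ and has limit $0$. Thus $\int_\Omega dg\wedge\omega_n=0$. If $\omega$ is a weak limit of a subsequence of $\omega_n$ in $L^2(\Omega)$, then
\begin{equation}
\label{eq:weak}
\int_\Omega dg\wedge\omega=0.
\end{equation}
Away from the zeros, $dy_n\to dy$ locally uniformly for a suitable choice of signs. Hence $\omega$ is almost everywhere a multiple of $dy$. A point of $S^+$ lies on a forward ray from $\beta_n$ for all large $n$. A point of $S^-$ lies on a backward ray for all large $n$, and so on no forward ray. Therefore $\omega=dy$ on $S^+\cap\Omega$ and $\omega=0$ on $S^-\cap\Omega$.

It remains to remove the part of $\omega$ outside $S^+\cup S^-$. Let $d^*$ be the pseudo-metric of Lemma \ref{lem:walls} for $-\varphi$, and let $\eta_k=(1-k\,d^*(\cdot,\beta))_+$. This function is $k$-Lipschitz in the flat metric and constant along horizontal arcs. So $g=v\eta_k$ is a Dirichlet function and $d\eta_k\wedge\omega=0$. Then (\ref{eq:weak}) gives $\int_\Omega\eta_k\,dv\wedge\omega=0$. By Lemma \ref{lem:walls}(c), $\eta_k$ converges almost everywhere to the characteristic function of $S^+\cup S^-$. In the limit we get $\int_{S^+}\partial_xv\,dxdy=0$, which contradicts (\ref{eq:flux}).
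\end{proof}

\section{The main inequality for quasiconformal embeddings}
\label{sec:main-ineq}

For a Beltrami coefficient $\mu$ on $X$ and a non-zero $\varphi\in A(X)$, set
$$
I(\mu,\varphi)=\int_X\frac{\big|1+\mu\frac{\varphi}{|\varphi|}\big|^2}{1-|\mu|^2}\,|\varphi|.
$$
If $f$ has Beltrami coefficient $\mu$ and Jacobian $J_f$, then in the natural parameter
\begin{equation}
\label{eq:I}
I(\mu,\varphi)=\int_X\frac{|f_x|^2}{J_f}\,dxdy,\qquad I(-\mu,\varphi)=\int_X\frac{|f_y|^2}{J_f}\,dxdy.
\end{equation}
For a fixed bounded $\mu$ and real $t\to0$ we have, uniformly over $\|\varphi\|=1$,
\begin{equation}
\label{eq:expansion}
I(t\mu,\varphi)=1+2t\re\int_X\mu\varphi+O(t^2).
\end{equation}
Let $K[f]$ be the least dilatation in the Teichm\"uller class of $f:X\to Y$, so that $d_T([id],[f])=\frac12\log K[f]$. The Reich-Strebel inequality (see \cite{RS}, \cite[Chapter 4]{GL}) states that
\begin{equation}
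\label{eq:RS}
\|\varphi\|\leq K[f]\,I(-\mu,\varphi)
\end{equation}
for all non-zero $\varphi\in A(X)$. For untrapped $\varphi$, we show that the competing maps need not be onto and need not satisfy any boundary condition.

\begin{theorem}
\label{thm:main-ineq}
Let $\varphi\in A(X)$ be untrapped, and let $f:X\to Y$ be a quasiconformal homeomorphism with Beltrami coefficient $\mu$. If $f$ is homotopic to a $Q$-quasiconformal embedding $g:X\to Y$, then
$$
\|\varphi\|\leq Q\,I(-\mu,\varphi).
$$
\end{theorem}

\begin{proof}
The quasiconformal embedding $h=f^{-1}\circ g:X\to X$ has a lift $\tilde h:\D\to\D$ that commutes with $\Gamma$. Let $|Dh|$ be the norm of its derivative in the flat metric. Since $h$ is injective,
\begin{equation}
\label{eq:energy}
\int_X|Dh|^2dxdy\leq K(h)\area(h(X))<\infty.
\end{equation}
Along almost every horizontal trajectory, $h$ is locally absolutely continuous and avoids the zeros of $\varphi$. The displacement $\delta(z)=d(z,\tilde h(z))$ is a continuous function on $X$.

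\begin{lemma}
\label{lem:displacement}
The function $\delta$ tends to $0$ along almost every horizontal ray of finite length.
\end{lemma}

\begin{proof}
On $\D\times\D$ we use the diagonal action of $\Gamma$ and the pseudo-metric $d_2$ given by the maximum of $d$ in the two coordinates. The map $F(z)=(z,\tilde h(z))$ is equivariant. Given $a,b\in\D$ with $L=d(a,b)>0$, define
$$
u(z)=u_{a,b}(z)=\Big(\frac L{40}-d_2\big(F(z),\Gamma\cdot(a,b)\big)\Big)_+.
$$
This is a bounded $\Gamma$-invariant function. It is the composition of $F$ with a function that is $1$-Lipschitz for $d_2$. By Lemma \ref{lem:walls}(a), it lies in $W^{1,2}_{loc}$ and its partial derivatives in the natural parameter are at most $1+|Dh|$ in absolute value. By (\ref{eq:energy}), it is a Dirichlet function on $X$.

We claim that $u\to0$ along almost every ray of finite length. The preimage of $\{u>0\}$ in $\D$ is $\Gamma U$, where
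$$
U=\{z:\ d_2(F(z),(a,b))<L/40\}.
$$
If $\gamma U\cap U\neq\emptyset$, then $\gamma$ moves both $a$ and $b$ by less than $L/20$. By Lemma \ref{lem:cyclic}, these $\gamma$ generate a cyclic group $H$. The set $HU$ is disjoint from its translates by $\Gamma\setminus H$. Hence $\{u>0\}\subset X$ lifts homeomorphically to $HU/H\subset\D/H$.

If $H$ is trivial, then $u\in\U(X)$ and the claim is Lemma \ref{lem:trapped}(a). Otherwise, let $\zeta$ map $\D/H$ conformally onto $\{r<|\zeta|<1\}$ with $r\geq0$. On $\{u>0\}$ the function $\zeta$ is bounded and univalent, so $u|\re\zeta|$ and $u|\im\zeta|$ are Dirichlet functions on $X$. A closed curve on which one of them is positive lifts to a closed curve in a half of the annulus. So both functions are in $\U(X)$, and $u|\zeta|\to0$ along almost every ray of finite length. If $u$ has a positive limit along such a ray, then $\zeta\to0$. In that case $H$ is parabolic and the ray tends to a puncture of $X$. Since $\varphi$ has at most simple poles at the punctures, only countably many trajectories do so. This proves the claim.

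Let $a,b$ range over a countable dense subset of $\D$. Along almost every ray of finite length, all the functions $u_{a,b}$ tend to $0$ and $1+|Dh|$ is integrable. Along a lift of such a ray, $F$ has finite $d_2$-length, so $\delta$ has a limit $\delta_0$. Suppose that $\delta_0>0$. We can choose $(a,b)$ so that $F$ stays within $\delta_0/200$ of $(a,b)$ on a tail of the lifted ray. Then $d(a,b)>\delta_0/2$, and $u_{a,b}\geq\delta_0/80-\delta_0/200>0$ on this tail. This contradiction proves the lemma.
\end{proof}

Let $G=|\partial_x(x\circ h)|$, which is well defined almost everywhere on $X$. By Lemma \ref{lem:walls}(a) and the triangle inequality for $d$, we have
\begin{equation}
\label{eq:segment}
T\leq\delta(\xi)+\delta(\xi_T)+\int_0^TG(\xi_t)\,dt
\end{equation}
for almost every $\xi$ and all $T>0$ for which $\xi_T$ is defined. By Lemma \ref{lem:displacement}, the integral of $G$ over almost every trajectory in $X_{fin}$ is at least its length. Hence $\area(X_{fin})\leq\int_{X_{fin}}G$.

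The inequality (\ref{eq:segment}) remains true with $\min(\delta,T)$ in place of $\delta$. We integrate it over the vectors based in $X_\infty$, use the invariance of the area and divide by $T$. This gives
$$
\area(X_\infty)\leq2\int_{X_\infty}\min(\delta/T,1)+\int_{X_\infty}G.
$$
The first integral tends to $0$ as $T\to\infty$. Therefore $\|\varphi\|\leq\int_XG$, and the Cauchy-Schwarz inequality gives $\|\varphi\|\leq\int_XG^2$. Finally, $g$ is injective and $Q$-quasiconformal, so
$$
\int_XG^2\leq\int_X|\nabla(x\circ f^{-1}\circ g)|^2\leq Q\int_Y|\nabla(x\circ f^{-1})|^2=Q\int_X\frac{|f_y|^2}{J_f}\,dxdy.
$$
The theorem follows from (\ref{eq:I}).
\end{proof}

\section{The extremal lengths and quasiconformal embeddings}
\label{sec:embeddings}

Recall that the extremal length of $c=\sum b_jC_j$ satisfies
\begin{equation}
\label{eq:EL}
EL_X(c)=\|\varphi_c\|=\min_{\{R_j\}}\sum_j\frac{b_j^2}{\Mod R_j}=\sup_\rho\frac{\big(\sum_jb_j\ell_\rho(C_j)\big)^2}{\int_X\rho^2}.
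\end{equation}
Here $R_j$ are disjoint annuli homotopic to $C_j$, $\rho$ is a Borel conformal metric, and $\ell_\rho$ is the infimum of the $\rho$-lengths in a homotopy class (see \cite[\S\S20--21]{Strebel}, and also \cite[\S3.1]{SS}, \cite[\S3.2]{KPT}). Let $f:X\to Y$ be quasiconformal with Beltrami coefficient $\mu$, and let $\rho$ be a conformal metric on $Y$. Integration over the cylinders of $\varphi_c$ gives $\sum b_j\ell_\rho(f(C_j))\leq\int_X\rho(f)|f_x|\,dxdy$. By the Cauchy-Schwarz inequality and (\ref{eq:I}),
\begin{equation}
\label{eq:EL-upper}
EL_Y(f(c))\leq I(\mu,\varphi_c).
\end{equation}
The {\it stretch factor} of $f$ is
$$
SF(f)=\sup_c\frac{EL_Y(f(c))}{EL_X(c)},
$$
where $c$ runs over all multi-curves. Clearly $SF(f)\leq K[f]$.

\subsection{The approximation by surfaces of finite type}
Fix an exhaustion of $X$ by domains $X_n$ that are bounded by finitely many smooth closed curves and are relatively compact apart from finitely many cusps. By filling in, we arrange that no component of $X\setminus X_n$ is a disk, a once-punctured disk or a compact annulus. The fundamental groups $\Gamma_n$ of $X_n$ then increase to $\Gamma$, and a multi-curve on $X_n$ is a multi-curve on $X$. The covers $\widehat X_n=\D/\Gamma_n$ also have finite topological type. We write $\varphi_{c,n}$ for the Jenkins-Strebel differential of $c$ on $X_n$, extended by zero to $X$.

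\begin{lemma}
\label{lem:exhaustion}
Let $c$ be a multi-curve on $X$. For large $n$,
$$
EL_{\widehat X_n}(c)\leq EL_X(c)\leq EL_{X_n}(c),
$$
and both bounds converge to $EL_X(c)$. Moreover, $\int_X|\varphi_{c,n}-\varphi_c|\to0$.
\end{lemma}

\begin{proof}
The inequalities follow from (\ref{eq:EL}), because annuli in $X_n$ are annuli in $X$, and annuli in $X$ homotopic to $C_j$ lift to $\widehat X_n$. The upper bound converges since the cylinders of $\varphi_c$, slightly shortened, are relatively compact.

For the lower bound, let $M_{j,n}$ be the moduli of the extremal annuli in $\widehat X_n$. They are bounded below by $b_j^2/EL_X(c)$ and above in terms of the hyperbolic length of $C_j$. So it is enough to consider a subsequence with $M_{j,n}\to M_j\in(0,\infty)$. Let $\gamma_j$ be a fixed covering transformation representing $C_j$. The annuli lift to univalent maps
$$
e_{j,n}:\{0<\im w<M_{j,n}\}\to\D,\qquad e_{j,n}(w+1)=\gamma_je_{j,n}(w).
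$$
After a real translation of $w$, the point $e_{j,n}(iM_j/2)$ lies on a fixed geodesic orthogonal to the axis of $\gamma_j$. A constant limit of $e_{j,n}$ would be a fixed point of $\gamma_j$ in the closure of this geodesic, and there is none. So a subsequence converges to univalent maps $e_j$. By Hurwitz's theorem, the images of $\gamma e_j$, over all $j$ and $\gamma\in\Gamma/\langle\gamma_j\rangle$, are pairwise disjoint. They project to disjoint annuli in $X$ of moduli $M_j$. Thus $EL_X(c)\leq\sum b_j^2/M_j=\lim EL_{\widehat X_n}(c)$.

For the last statement, let $\ell_j$ be the circumferences of the cylinders of $\varphi_c$, and let $d$ be the pseudo-metric of $\varphi_c$. On a suitable lift of a closed trajectory we have $d(p,\gamma_j^kp)=k\ell_j$ for all $k\geq1$. By the triangle inequality, $d(z,\gamma_jz)\geq\ell_j$ for all $z\in\D$. Hence the integral of $|\re\sqrt{\varphi_c}|$ over almost every closed trajectory of $\varphi_{c,n}$ homotopic to $C_j$ is at least $\ell_j$. Integration over the cylinders of $\varphi_{c,n}$ gives
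$$
\int_X\big|\re\big(\sqrt{\varphi_c}\,\overline{\sqrt{\varphi_{c,n}}}\big)\big|\geq\sum_jb_j\ell_j=\|\varphi_c\|.
$$
Therefore
$$
\int_X\min_\pm\big|\sqrt{\varphi_{c,n}}\pm\sqrt{\varphi_c}\big|^2\leq\|\varphi_{c,n}\|-\|\varphi_c\|\to0,
$$
and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}
\label{lem:one-curve}
If $X$ has no funnel, then the supremum defining $SF(f)$ may be taken over simple closed curves.
\end{lemma}

\begin{proof}
Let $c$ be a multi-curve. A component of $c$ that is parallel to the boundary of $X_n$ for all large $n$ would cut off an annulus from $X$. So there is $N$ such that $c\subset X_N$ and no component is parallel to $\partial X_N$. By Thurston's density theorem \cite{FLP}, $c$ is the limit, as a measured foliation, of weighted simple closed curves $c_k$ in the interior of $X_N$. On a surface of finite topological type the extremal length is a continuous function of the measured foliation (see \cite{Ker}, and pass to the double when there is a border). Hence, for $n\geq N$,
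$$
EL_{\widehat X_n}(c)\leq\liminf_{k\to\infty}EL_X(c_k)\leq\limsup_{k\to\infty}EL_X(c_k)\leq EL_{X_n}(c).
$$
By Lemma \ref{lem:exhaustion}, $EL_X(c_k)\to EL_X(c)$. In the same way, $EL_Y(f(c_k))\to EL_Y(f(c))$.
\end{proof}

\subsection{The existence of embeddings}
We use the following result of Kahn, Pilgrim and Thurston \cite[Theorem 1 and Proposition 1.2]{KPT}, which rests on the work of Ioffe \cite{Ioffe}. The stretch factor of an embedding is defined by the same formula as above.

\begin{theorem}[\cite{Ioffe,KPT}]
\label{thm:KPT}
Let $R$ and $S$ be compact connected Riemann surfaces, possibly with border and with finitely many punctures. Let $f:R\to S$ be an orientation-preserving embedding whose image is not contained in a disk or a once-punctured disk. Then $f$ is homotopic to a $\max(1,SF(f))$-quasiconformal embedding of the interior of $R$ into the interior of $S$.
\end{theorem}

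\begin{proposition}
\label{prop:embedding}
Every quasiconformal homeomorphism $f:X\to Y$ is homotopic to a $Q$-quasiconformal embedding $X\to Y$ with $Q=\max(1,SF(f))$.
\end{proposition}

\begin{proof}
Write $Y=\D/\Gamma'$, let $f_*:\Gamma\to\Gamma'$ be the isomorphism induced by a lift of $f$, and set $\widehat Y_n=\D/f_*(\Gamma_n)$. The restriction of $f$ to $X_n$ lifts to an embedding $f_n:X_n\to\widehat Y_n$. For a multi-curve $c$ on $X_n$,
$$
EL_{\widehat Y_n}(f_n(c))\leq EL_Y(f(c))\leq Q\cdot EL_X(c)\leq Q\cdot EL_{X_n}(c).
$$
For large $n$, Theorem \ref{thm:KPT} gives a $Q$-quasiconformal embedding homotopic to $f_n$. Lift it to the $\Gamma_n$-invariant component $\widetilde X_n$ of the preimage of $X_n$. We obtain an injective $Q$-quasiconformal map $g_n:\widetilde X_n\to\D$ with $g_n\circ\gamma=f_*(\gamma)\circ g_n$ for $\gamma\in\Gamma_n$.

The domains $\widetilde X_n$ exhaust $\D$. A subsequence of $g_n$ converges locally uniformly to a map $\tilde g$ that is equivariant for all of $\Gamma$, and is either constant or a $Q$-quasiconformal embedding of $\D$ into $\D$. It is not constant, since the non-abelian group $\Gamma'$ fixes no point of $\overline\D$. As $f_*$ is an isomorphism, $\tilde g$ descends to an embedding $X\to Y$ homotopic to $f$.
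\end{proof}

\section{The closure of the Jenkins-Strebel differentials}
\label{sec:closure}

The next lemma turns a lower bound on the stretch factors into an approximation.

\begin{lemma}
\label{lem:criterion}
Let $\mathcal S$ be a non-empty family of multi-curves, and let $SF_{\mathcal S}$ be the stretch factor with the supremum restricted to $\mathcal S$. Let $\varphi\in A(X)$ with $\|\varphi\|=1$. Assume that
\begin{equation}
\label{eq:criterion}
1\leq\max(1,SF_{\mathcal S}(f))\,I(-\mu,\varphi)
\end{equation}
for every quasiconformal map $f$ of $X$, where $\mu$ is its Beltrami coefficient. Then $\varphi$ is an $L^1$-limit of differentials $\varphi_c/\|\varphi_c\|$ with $c\in\mathcal S$.
\end{lemma}

\begin{proof}
Let $\mathcal B=\{0\}\cup\{\varphi_c/\|\varphi_c\|:c\in\mathcal S\}$. Fix a bounded Beltrami differential $\mu$ and set $M=\sup_{\psi\in\mathcal B}\re\int_X\mu\psi$. Let $f_t$ have Beltrami coefficient $t\mu$ for small $t>0$. By (\ref{eq:EL-upper}) and (\ref{eq:expansion}),
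$$
\max(1,SF_{\mathcal S}(f_t))\leq1+2tM+O(t^2).
$$
Inserting this in (\ref{eq:criterion}) and letting $t\to0$, we get $\re\int_X\mu\varphi\leq M$. By the Hahn-Banach theorem, $\varphi$ lies in the norm-closed convex hull of $\mathcal B$.

We now use the topology of locally uniform convergence, in which the unit ball of $A(X)$ is compact. The closed convex hull of $\mathcal B$ in this topology is a compact subset of the ball and contains $\varphi$. The norm of $A(X)$ is strictly convex, because a meromorphic function with non-negative values is constant. So $\varphi$ is an extreme point of this hull. By Milman's converse to the Krein-Milman theorem \cite[Theorem 3.25]{Rudin}, $\varphi$ is a locally uniform limit of elements of $\mathcal B$. Their norms are at most $\|\varphi\|$, so they converge in the $L^1$-norm (see \cite[Lemma 4.1]{SS}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
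A non-zero element of $\J(X)$ is untrapped by Proposition \ref{prop:limits} with $X_n=X$. Conversely, let $\varphi$ be untrapped with $\|\varphi\|=1$. Proposition \ref{prop:embedding} and Theorem \ref{thm:main-ineq} give (\ref{eq:criterion}) for the family of all multi-curves. Since $\varphi_{tc}=t^2\varphi_c$, the set $\J(X)$ is a cone, and Lemma \ref{lem:criterion} shows that $\varphi\in\J(X)$. If $X$ has no funnel, Lemma \ref{lem:one-curve} allows us to use the family of simple closed curves instead.

For the convexity, it is enough to show that $\varphi_c+\varphi_{c'}\in\J(X)$ for any two multi-curves, and we may assume that this sum is not zero. By Lemma \ref{lem:exhaustion}, it is the $L^1$-limit of $\psi_n=\varphi_{c,n}+\varphi_{c',n}\in A(X_n)$. Both summands extend to the double of $X_n$ and are non-negative along the border, if there is one (see \cite[\S3.2]{KPT}). So the same is true for $\psi_n$, and for large $n$ the border consists of horizontal arcs and zeros of $\psi_n$. It follows that all but finitely many horizontal trajectories of $\psi_n$ in $X_n$ are infinite in both directions. By Proposition \ref{prop:limits}, $\varphi_c+\varphi_{c'}$ is untrapped, and so it lies in $\J(X)$.
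\end{proof}

\section{The density and Kerckhoff's formula}
\label{sec:density}

We first show that two transverse untrapped directions rule out an extension of $X$.

\begin{proposition}
\label{prop:two-directions}
Let $X$ be a domain in a Riemann surface $Y$ such that the inclusion induces an isomorphism of the fundamental groups. If $\varphi$ and $-\varphi$ are both untrapped for some non-zero $\varphi\in A(X)$, then $X=Y$.
\end{proposition}

\begin{proof}
Suppose that $p\in Y$ is a boundary point of $X$. Let $B$ be a coordinate disk centered at $p$ whose closure lies in a larger coordinate disk. A closed curve of $X$ in the larger disk is null-homotopic in $Y$, and so in $X$. A smooth bump function then shows that $\overline B\cap X$ lies in a pocket. Consequently, the horizontal and the vertical trajectory through almost every point of $B\cap X$ reach $\partial B$, within $X$, in both directions. They give a horizontal and a vertical cross-cut of $B$ through the point. These meet only once, since their union lifts homeomorphically to $\D$.

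Extend $\varphi$ by zero to $Y$. We claim that it agrees almost everywhere on $B$ with a holomorphic differential. Let $\Phi$ be a diffeomorphism of $B$ that is the identity outside a compact subset, and let $\mu$ be its Beltrami coefficient. For almost every horizontal cross-cut $\ell$, there is a vertical cross-cut through almost every point of $\ell$. Each of these separates the two ends of $\ell$ in $B$, so it meets $\Phi(\ell)$. Apply Lemma \ref{lem:walls}(a) in a lift of the component of $B\cap X$ that contains $\ell$. It shows that the flat length of $\Phi(\ell)\cap X$ is at least the length of $\ell$. We integrate over $\ell$ and use the Cauchy-Schwarz inequality to get
$$
\int_B|\varphi|\leq\int_{B\cap X}|\varphi(\Phi)|^{\frac12}|\Phi_x|\,dxdy\leq\Big(\int_B|\varphi|\Big)^{\frac12}\Big(\int_{B\cap X}\frac{|\Phi_x|^2}{J_\Phi}\,dxdy\Big)^{\frac12}.
$$
Thus $\|\varphi\|\leq I(\mu,\varphi)$, where $\mu=0$ outside $B$. Take $\Phi(z)=z+tV(z)$ with $V$ smooth, complex-valued and compactly supported in $B$. Then $\mu=tV_{\bar z}+O(t^2)$. Using both signs of $t$, we obtain $\re\int_B\varphi V_{\bar z}=0$ for all such $V$. By Weyl's lemma, $\varphi$ agrees almost everywhere on $B$ with a holomorphic differential $q$. Since $q\not\equiv0$, the set $B\setminus X$ has zero area.

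The preimage of $X$ in the universal cover $\D$ of $Y$ is a simply connected domain. Its complement in the Riemann sphere is therefore a continuum, and it contains the lifts of $p$. Hence $B\setminus X$ contains a non-degenerate continuum, and so it contains one inside a rectangle $R\subset B$ of the natural parameter of $q$. The projection of this continuum to one of the two sides of $R$ contains an interval. So $Y\setminus X$ meets all the horizontal, or all the vertical, segments of $R$ over an interval. Almost every point of these segments is in $X$. The ray from such a point towards $Y\setminus X$ stays in $B\cap X$. Thus $\varphi$ or $-\varphi$ is trapped, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
(3) $\Rightarrow$ (4) follows from Propositions \ref{prop:pockets} and \ref{prop:two-directions}.

(4) $\Rightarrow$ (2). The group $\Gamma$ is of the first kind, since otherwise we could attach a half-disk to $X$ along an arc of its border. So $X$ has no funnel, and homotopic quasiconformal maps of $X$ are Teichm\"uller equivalent. Let $g:X\to Y$ be the embedding of Proposition \ref{prop:embedding}. By the measurable Riemann mapping theorem, we can change the complex structure of $Y$ on $g(X)$ so that $g$ becomes conformal. Hence $g$ is onto, and
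$$
SF(f)\leq K[f]\leq\max(1,SF(f)).
$$
If $SF(f)\leq1$, then $f$ is homotopic to a conformal map and $SF(f)=1$. So $K[f]=SF(f)$ in all cases, and Lemma \ref{lem:one-curve} gives Kerckhoff's formula.

(2) $\Rightarrow$ (1). By Kerckhoff's formula and the Reich-Strebel inequality, every $\varphi$ of norm one satisfies the hypothesis of Lemma \ref{lem:criterion} for the family of simple closed curves.

(1) $\Rightarrow$ (3) follows from Theorem \ref{thm:closure} and Proposition \ref{prop:pockets}. So the first four conditions are equivalent. They are quasiconformally invariant because the third one is, and they clearly imply the fifth.

(5) $\Rightarrow$ (3). Compose the natural parameters of $\varphi$ with an orientation-preserving real linear map that takes the horizontal directions of $\varphi$ and $e^{i\theta}\varphi$ to the horizontal and the vertical direction. This defines a surface $X'$ quasiconformal to $X$ and a differential $\varphi'\in A(X')$. By Theorem \ref{thm:closure} and the invariance of pockets, $\varphi'$ and $-\varphi'$ are untrapped. By Proposition \ref{prop:two-directions}, the first four conditions hold for $X'$, and hence for $X$.

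Finally, if the closed set $\J(X)$ has non-empty interior, then the fifth condition holds for a non-zero interior point and a small $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
The case $X\in O_{HD}$ is contained in Proposition \ref{prop:pockets}. For the other two cases, suppose that $X$ is a proper subdomain of $Y=\D/\Gamma'$ with the same fundamental group. The inclusion lifts to a univalent map $e:\D\to\D$ that is not onto and is equivariant for an isomorphism $\Gamma\to\Gamma'$.

A univalent inner function is a M\"obius map. So $e$ has a non-tangential limit inside $\D$ on a subset of $S^1$ of positive length. Cover $\D$ by countably many disks, each disjoint from its other $\Gamma'$-translates. The limit lies in one of these disks on a set of positive length, and the $\Gamma$-translates of this set are pairwise disjoint. Thus $\Gamma$ is not conservative.

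Next, choose $z_n$ such that $e(z_n)$ tends to a point $p\in\D\setminus e(\D)$. For each $r$, Koebe's distortion theorem shows that the image of the hyperbolic disk of radius $r$ about $z_n$ shrinks to $p$. For large $n$ this disk therefore embeds in $X$, so the injectivity radius is unbounded.

The last statement of the corollary is given by the following example.
\end{proof}

\begin{example}
\label{ex:first-kind}
Let $\{\zeta_n\}_{n\geq1}$ be a dense sequence of distinct points of $S^1$, and let $B_n$ be the Euclidean disk with center $\zeta_n$ and radius $10^{-n}$. A point has zero capacity. So there are $0<s_n<10^{-n}$ and Lipschitz functions $v_n:\C\to[0,1]$, supported in $B_n$, with $v_n=1$ on $\{|z-\zeta_n|\leq s_n\}$ and $D(v_n)\leq4^{-n}$. Define
$$
X=\D\setminus\{(1-s_n)\zeta_n:n\geq1\},\qquad u=\Big(1-\sum_nv_n\Big)_+.
$$
The sum is locally finite in $\D$, and $u$ is a Dirichlet function. It vanishes on the radial segments from the punctures to $S^1$, whose complement in $\D$ is a star-shaped subdomain of $X$. So $u\in\U(X)$, and $\D\setminus\bigcup_nB_n$ lies in a pocket. In each direction, the chords of $\D$ that miss all the $B_n$ have transverse measure at least $2-\frac29$. By Theorem \ref{thm:closure}, none of the differentials $e^{i\theta}dz^2$ is a limit of Jenkins-Strebel differentials.

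The covering group of $X$ is of the first kind. Otherwise there would be a conformal embedding $e$ of a half-disk into $X$ such that $e(w)$ tends to $\partial X$ as $w$ tends to the diameter. The cluster set at each point of the diameter is connected. If one of them were a puncture, then $e$ would tend to this puncture along an interval and would be constant. So $|e|\to1$ on the diameter. By the reflection principle, the image of $e$ contains a one-sided neighborhood of an arc of $S^1$. This is impossible, because the punctures accumulate at every point of $S^1$.

Thus $X$ is a surface of the first kind on which the Jenkins-Strebel differentials are nowhere dense and Kerckhoff's formula fails.
\end{example}

\end{document}
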